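\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\SV}{\mathrm{SV}}
\newcommand{\VPe}{\mathrm{VP}_{\mathrm e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\coef}{coef}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\low}{in}

\title{Polynomial-Size Hitting Sets for Combinations\\ of Dense Orbits in $\VPe$}
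\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Medini and Shpilka constructed quasipolynomial-size hitting sets for the affine orbits of read-once formulas. These orbits are dense in $\VPe$, and every formula is a sum of polynomially many of their members. We derandomize identity testing for any constant number of orbits, \emph{each with its own unknown change of variables}. Over fields of characteristic zero we prove the following.
\begin{enumerate}
\item For constants $k$ and $w$, there are explicit hitting sets and interpolating sets of size $\mathrm{poly}(n,d)$ for all $n$-variate, degree-$d$ polynomials $F(f_1,\dots,f_k)$. Here $F$ is an arbitrary polynomial, and each $f_i$ is in the affine orbit of a read-once formula, of a width-$w$ read-once oblivious branching program, or, more generally, of a tree tensor network of bond dimension $w$.
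\item Formulas of any depth with $s$ linear functions at the leaves have polynomial-size hitting sets, provided that every $s/k$ of these functions are linearly independent.
\item A hitting set generator for any class that is closed under boundedly many sums, products, shifts and derivatives can be extended, at polynomial cost, to combinations of that class with one such orbit.
\end{enumerate}
The proof has two parts. For a single orbit, we replace $\log n$ independent shifts by overlapping ones, each of which uses a constant number of new random bits. To add an orbit in an unrelated basis, we use a fooling set argument to show that a nonzero combination vanishes only to bounded order at a point that is generic for each side separately.
\end{abstract}

\section{Introduction}

Constructing small hitting sets for algebraic formulas is one of the main goals of algebraic complexity theory. Medini and Shpilka \cite{MS} proposed to approach it through \emph{dense orbits}. Any formula with linear functions at its leaves is a limit of formulas whose leaves are linearly independent, once extra variables are allowed. The latter are exactly the read-once formulas composed with invertible affine maps. Medini and Shpilka gave hitting sets of size $n^{O(\log n)}$ for this class, and asked how one could pass from such a dense subclass to the whole of $\VPe$.

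One way to measure progress on their question is to count orbits. By interpolation, a formula with $s$ leaves is exactly a sum of $s+1$ members of orbits of read-once formulas (Observation~\ref{obs:exhaust}). Sums of $k$ orbits therefore form a hierarchy that starts at the dense subclass and ends at $\VPe$. The second level is the problem of constructing interpolating sets, which \cite{MS} solved for three particular families by studying their symmetries. Higher levels are harder because the summands are read-once in different bases. A derivative or restriction that simplifies one summand generally does nothing useful to the others.

\begin{problem}\label{prob:main}
For each constant $k$, construct polynomial-size hitting sets for sums of $k$ formulas, each of which has linearly independent leaves.
\end{problem}

We solve Problem~\ref{prob:main} in characteristic zero. The sum may be replaced by any polynomial in $k$ arguments, and the formulas by read-once branching programs of constant width.

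\subsection{Basic definitions}

Throughout, $\F$ is a field of characteristic zero, $x=(x_1,\dots,x_n)$, and $n\ge2$.

\subsubsection{Circuit classes and their orbits}

Formulas have gates $+$ and $\times$ of fan-in two. Their leaves are labeled with constants or with nonconstant linear functions. Linear functions are called \emph{independent} if their homogeneous parts are linearly independent. In a \emph{read-once formula} (ROF) the nonconstant leaves are distinct variables. A \emph{read-once oblivious algebraic branching program} (ROABP) of width $w$ computes $\operatorname{Trace}(M_1(x_1)\cdots M_n(x_n))$, where $M_i$ is a $w\times w$ matrix of univariate polynomials. The \emph{orbit} of $g\in\F[x]$ is $\{g(Ax+b): A\in\mathrm{GL}_n(\F),\ b\in\F^n\}$.

\subsubsection{Tree rank}

For $S\subseteq[n]$, let $\coef_S(g)$ be the span of all polynomials obtained from $g$ by assigning constants to the variables outside $S$. Its dimension $\rank_S(g)$ is the least $r$ for which $g=\sum_{j=1}^r u_j(x_S)v_j(x_{[n]\setminus S})$.

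\begin{definition}
A \emph{decomposition} $\cT$ consists of a basis $\ell_1,\dots,\ell_n$ of the linear forms and a rooted binary tree with leaf set $[n]$. Write $S_v$ for the set of leaves below a node $v$. The \emph{$\cT$-rank} of $f=g(\ell_1,\dots,\ell_n)$ is $\max_v\rank_{S_v}(g)$. The \emph{tree rank} of $f$ is the minimum of its $\cT$-ranks over all $\cT$.
\end{definition}

For a fixed basis this is the bond dimension of a tree tensor network \cite{HK}. Tree rank is constant on orbits. It is at most $2$ for ROFs, at most $w^2$ for width-$w$ ROABPs, and at most $w^2+1$ for the trace of a product of generic $w\times w$ matrices (Observation~\ref{obs:examples}). In particular, it is bounded on the orbit of the continuant and on the orbit of $3\times3$ iterated matrix multiplication. Both of these are dense in $\VPe$ \cite{BIZ,BC}.

\begin{definition}
The class $\cO(k,w)$ consists of all polynomials $F(f_1,\dots,f_k)$, where $F$ is a polynomial and each $f_i$ has tree rank at most $w$.
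\end{definition}

No relation is assumed between the decompositions of $f_1,\dots,f_k$.

\subsubsection{Hitting sets, generators and independent maps}

A set $H\subseteq\F^n$ is a \emph{hitting set} for a class if no nonzero member vanishes on $H$. It is an \emph{interpolating set} if distinct members differ on $H$. A polynomial map $\G$ into $\F^n$ \emph{hits} $P$ if $P\circ\G\ne0$. It is a \emph{generator} for a class if it hits all nonzero members. Sums of polynomial maps are always taken on disjoint sets of variables.

We use the $m$-independent map of Shpilka and Volkovich \cite{SV},
\[
\SV_m(y,z)=\Bigl(\sum_{j=1}^m L_i(y_j)z_j\Bigr)_{i\in[n]},
\]
where $L_1,\dots,L_n$ are the Lagrange polynomials of the points $1,\dots,n$. Its image contains every vector with at most $m$ nonzero entries.

\subsection{Our results}

\subsubsection{Combinations of orbits}

\begin{theorem}\label{thm:main}
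There is a computable function $c=c(k,w)$ with the following property. Given $n$, one can construct in deterministic time $n^c$ a generator for the $n$-variate polynomials in $\cO(k,w)$. It has rational coefficients, at most $c$ variables, and degree at most $n^c$.
\end{theorem}

The generator depends neither on $\F$ nor on the degrees of $F$ and the $f_i$.

\begin{corollary}\label{cor:sets}
For constants $k,w$, the $n$-variate polynomials of degree at most $d$ in $\cO(k,w)$ have a hitting set and an interpolating set that can be constructed in time $\mathrm{poly}(n,d)$. In particular, this holds for all sums $\sum_{i=1}^k g_i(A_ix+b_i)$ of degree at most $d$, where the $A_i$ are invertible and the $g_i$ are ROFs or constant-width ROABPs.
\end{corollary}

\subsubsection{Formulas with dependent leaves}

The theorem also applies to formulas with more leaves than variables.

\begin{corollary}\label{cor:formulas}
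Let $k$ be a constant. Each of the following classes of $n$-variate formulas with $s$ nonconstant leaves has hitting and interpolating sets that can be constructed in time $\mathrm{poly}(n,s)$:
\begin{enumerate}
\item formulas that can be cut, by deleting edges, into at most $k$ parts, such that the nonconstant leaves within each part are independent;
\item formulas in which every $\lceil s/k\rceil$ of the nonconstant leaves are independent.
\end{enumerate}
\end{corollary}

When $k$ is allowed to grow, these classes exhaust $\VPe$.

\begin{observation}\label{obs:exhaust}
An $n$-variate formula with $s$ nonconstant leaves, viewed as a polynomial in $n+s$ variables, is a sum of $s+1$ members of orbits of ROFs.
\end{observation}

\subsubsection{The two components}

Theorem~\ref{thm:main} follows from two results of independent interest. The first treats one orbit.

\begin{theorem}\label{thm:one}
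For $w\ge2$, the $n$-variate polynomials of tree rank at most $w$ have a generator over $\Q$ with three variables, whose degree and construction time are $n^{O(w^2\log w)}$.
\end{theorem}

The second adjoins an orbit to arbitrary polynomials. For a tuple $h=(h_1,\dots,h_r)$ of polynomials, let $\cD_m(h)$ be the set of all $Q(h'_1,\dots,h'_m)$, where $Q$ is a polynomial of degree at most $m$, and each $h'_i$ is obtained from some $h_j$ by a shift and at most $m$ directional derivatives.

\begin{theorem}\label{thm:adjoin}
There is a computable function $m=m(r,w)$ with the following property. Let $f_1,\dots,f_r$ have $\cT$-rank at most $w$ for a common $\cT$, and let $h_1,\dots,h_r\in\F[x]$ be arbitrary. Let $\G$ be a generator both for $\cD_m(h)$ and for the polynomials of tree rank at most $m$. If $\sum_jf_jh_j\ne0$, then $\G+\SV_m$ hits $\sum_jf_jh_j$.
\end{theorem}

\subsection{Polynomial identity testing}

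\paragraph{Orbits:}
Besides their result for ROFs, Medini and Shpilka \cite{MS} gave polynomial-size interpolating sets for the orbits of the continuant and of diagonal tensors, and quasipolynomial-size ones for orbits of ROFs in alternating normal form. Saha and Thankey \cite{ST} obtained quasipolynomial-size hitting sets for orbits of several classes, including multilinear constant-width ROABPs. Bhargava and Ghosh \cite{BG} improved these results, with bounds that are still quasipolynomial at constant width. Kaplan, Shpilka and Tal \cite{KST} use hitting sets of size $n^{O(\log n+k)}$ for the orbit of a sum of $k$ ROFs. There a single affine map is applied to all the summands. For sums of three ROFs under unrelated maps, we know of no published bound better than those for general formulas.

\paragraph{A known basis:}
Minahan and Volkovich \cite{MV} gave polynomial-size hitting sets for ROFs. Gurjar, Korwar and Saxena \cite{GKS} did the same for constant-width ROABPs with a known variable order. Quasipolynomial-size hitting sets for ROABPs of polynomial width in an unknown order, and for sums of constantly many of them, appear in \cite{AGKS,GKST}. The argument for sums in \cite{GKST} eliminates a summand by fixing variables. This preserves the other summands only because all of them use the same basis.

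\paragraph{Recent developments:}
Bhardwaj et al.\ \cite{BLM} obtained polynomial-size hitting sets for polynomials whose space of partial derivatives has polynomial dimension. That space is exponentially large already for $x_1\cdots x_n$. Superpolynomial circuit lower bounds for the permanent were announced very recently (see the account in \cite{ADGS}). Through \cite{KI}, bounds of that kind lead to subexponential-size hitting sets for general circuits. Polynomial-size hitting sets for formulas would imply exponential lower bounds \cite{HS}. Our proofs use none of these developments.

\subsection{Proof technique}

\paragraph{One orbit.}
A polynomial of bounded tree rank has a balanced tree of coefficient spaces of bounded dimension. As in the method of rank concentration \cite{ASS,FGS}, we seek a point at which all these spaces behave generically. Suppose that the children of a node already do. Then the lowest-order terms at the node depend on only $O(1)$ linear forms, and a small random shift makes the node generic too. These forms are unknown, so such a shift costs $O(\log n)$ random bits, and the whole tree costs $O(\log^2n)$.

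The saving comes from the fact that the forms are partly known in advance. At $t$ levels before they are needed, they are confined to a space of dimension $2^{O(t)}$. We therefore build each shift from a chain of rank condensers \cite{GR}. The large condensers reuse old random bits, and only the small ones use recent bits. Each shift then needs $O(1)$ new bits. Some nodes are unlucky and must wait for a later shift. We bound the total waiting time by a delay sequence argument, a technique from packet routing \cite{Ranade}.

\paragraph{Adjoining an orbit.}
Let $P=\langle f,h\rangle=\sum_{j=1}^rf_jh_j$, and let $a$ be generic for $f$ and for $h$ separately. Work in the basis of $f$, and suppose that many coordinates of $a$ must be changed to make $P$ nonzero. The tree groups them into $r$ large clusters, and $f$ sees each cluster through boundedly many functions. Genericity lets us imitate an arbitrary change in a cluster by a sparse one, either as seen by $f$ or as seen by $h$. Combining the two imitations gives points $x^{(0)},\dots,x^{(r)}$ for which the matrix $\langle f(x^{(j)}),h(x^{(j')})\rangle$ is triangular with nonzero diagonal. This is impossible, since its rank is at most $r$. A Wronskian argument then bounds the multiplicity of $P$ at $a$. The outer polynomial $F$ is handled by the Jacobian method of \cite{BMS,ASSS}.

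\subsection{Discussion}

We do not obtain the robust hitting sets asked for in \cite{MS}. Our exponent $c(k,w)$ grows like a tower of height $O(k)$, so it gives nothing for the value of $k$ in Observation~\ref{obs:exhaust}. Improving this dependence, and treating positive characteristic, remain open. The following problem asks for a basis-free version of read-$k$ formulas. It differs from Corollary~\ref{cor:formulas} in that the parts need not be connected.

\begin{problem}
Construct polynomial-size hitting sets for formulas whose nonconstant leaves can be partitioned into a constant number of independent sets.
\end{problem}

\subsection{Organization}

Section~\ref{sec:prelim} collects facts about tree rank and independent maps. Section~\ref{sec:low} studies lowest forms of spaces of polynomials. Sections~\ref{sec:one} and~\ref{sec:adjoin} prove Theorems~\ref{thm:one} and~\ref{thm:adjoin}. Section~\ref{sec:main} derives Theorem~\ref{thm:main} and its consequences.

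\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For $S\subseteq[n]$, $U_S$ is the space of vectors supported on $S$. For spaces $V,V'$ of polynomials, $VV'$ is the span of all products. For a space $\Lambda$ of linear forms, $\F[\Lambda]$ is the algebra it generates. We write $\partial^\alpha$ for the partial derivative with multi-index $\alpha$.

\subsection{Tree rank and pieces}

The rank $\rank_S(g)$ is unchanged by extending the field and by replacing $S$ with its complement. For disjoint $S,S'$ we have
\begin{equation}\label{eq:coef}
\coef_{S\cup S'}(g)\subseteq\coef_S(g)\,\coef_{S'}(g).
\end{equation}
Indeed, a polynomial $u$ on the left lies in $\coef_S(u)\coef_{S'}(u)$, and these two factors are contained in those on the right. The next observation follows from the expression $g=\sum_ju_jv_j$.

\begin{observation}\label{obs:closure}
If $f,f'$ have $\cT$-ranks $w,w'$, then their linear combinations have $\cT$-rank at most $w+w'$, and $ff'$ has $\cT$-rank at most $ww'$. A directional derivative of $f$ has $\cT$-rank at most $2w$. Shifting $f$, or assigning constants to some of the $\ell_i$, does not increase its $\cT$-rank.
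\end{observation}

\begin{observation}\label{obs:examples}
ROFs, width-$w$ ROABPs, and traces of products of generic $w\times w$ matrices have tree rank at most $2$, $w^2$, and $w^2+1$, respectively.
\end{observation}

\begin{proof}
For an ROF, use the tree induced on its variables. If $g_v$ is a subformula, then the output is $Ag_v+B$, where $A,B$ do not involve the variables of $g_v$. For a trace of a matrix product, the variables of any run of consecutive matrices give rank at most $w^2$. A set of variables inside one generic matrix gives rank at most $w^2+1$. Unused variables can be attached above the root.
\end{proof}

A \emph{piece} of $\cT$ is a set of the form $S_v$ or $S_v\setminus S_u$, where $u$ is a proper descendant of $v$. If the $\cT$-rank is at most $w$, then every piece gives rank at most $w^2$, by \eqref{eq:coef} applied to its complement.

\begin{lemma}\label{lem:split}
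A piece with at least two elements is a disjoint union of at most five pieces, each of at most half its size.
\end{lemma}

\begin{proof}
For a piece $S_v$, let $u$ be the lowest node in the subtree of $v$ with $|S_u|>|S_v|/2$. Use $S_v\setminus S_u$, if it is nonempty, and the leaf sets of the two children of $u$.

A piece $S_v\setminus S_u$ consists of the subtrees hanging off the path from $v$ to $u$. Choose one of them so that the subtrees before it, and those after it, each contain at most half of the piece. These two groups are pieces or are empty. If the chosen subtree is not a leaf, split it into at most three pieces as above.
\end{proof}

\begin{lemma}\label{lem:clusters}
If $I\subseteq[n]$ and $|I|\ge3qr^2$, then there are $r$ disjoint pieces, each containing at least $q$ elements of $I$.
\end{lemma}

\begin{proof}
Call $v$ heavy if $|S_v\cap I|\ge q$. If there are $r$ minimal heavy nodes, take their leaf sets. Otherwise the heavy nodes are covered by fewer than $r$ paths from the root to minimal heavy nodes. Assign each element of $I$ to its lowest heavy ancestor. Each node receives fewer than $2q$ elements, and one of the paths receives at least $3qr$. Cut this path into consecutive segments, ending a segment as soon as it has received at least $q$ elements. Each segment receives fewer than $3q$, so at least $r$ segments are completed. A segment that starts at $v$ and ends just above $u$ gives the piece $S_v\setminus S_u$. If it reaches the end of the path, it gives $S_v$.
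\end{proof}

\subsection{Two uses of independent maps}

Both parts of the next lemma are known; see \cite{MS} and \cite{BMS,ASSS}.

\begin{lemma}\label{lem:sv}
Let $\G$ be a polynomial map.
\begin{enumerate}
\item[(a)] If $\G$ hits $\partial^\alpha P$ for some $|\alpha|\le m$, then $\G+\SV_m$ hits $P$.
\item[(b)] If $\G$ hits every nonzero minor of the Jacobian matrix of $P_1,\dots,P_m$, then $\G+\SV_m$ hits every nonzero element of $\F[P_1,\dots,P_m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A polynomial that is not hit by $\G+\SV_m$ vanishes on $a+U_J$ for every $a$ in the image of $\G$ and every $|J|\le m$. Taking $J$ to be the support of $\alpha$ proves (a).

For (b), take a largest nonzero minor, with column set $J$, and a point $a$ in the image of $\G$ where it does not vanish. By the Jacobian criterion, the domain $\F[P_1,\dots,P_m]$ and its restriction to $a+U_J$ both have transcendence degree $|J|$. A surjection between finitely generated domains of equal transcendence degree is injective.
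\end{proof}

\section{Lowest forms and their properties}\label{sec:low}

All spaces of polynomials in this section have finite dimension. For $u\ne0$ and $g\in\F^n$, let $\low_g(u)$ be the nonzero homogeneous part of least degree of $u(g+x)$. For a space $V$, let $\low_g(V)$ be the span of the $\low_g(u)$ with $0\ne u\in V$. This is the graded space associated with the filtration of $V$ by order of vanishing at $g$, so it has the same dimension as $V$.

\begin{definition}
A space is \emph{stable} if it is spanned by homogeneous polynomials and is closed under partial derivatives.
\end{definition}

\begin{lemma}\label{lem:stable}
Let $V$ be stable, and let $\Lambda$ be the space of linear forms in $V$. Then every element of $V$ has degree less than $\dim V$, we have $V\subseteq\F[\Lambda]$, and $\low_g(V)=V$ for every $g$.
\end{lemma}

\begin{proof}
A form $u\in V$ of degree $e\ge1$ has nonzero derivatives of every degree up to $e$, so $e<\dim V$. Its derivatives of order $e-1$ lie in $\Lambda$. If all of $\Lambda$ vanishes on a vector $\xi$, then every derivative of order $e-1$ of $\partial_\xi u$ is zero, and hence $\partial_\xi u=0$. Thus $u\in\F[\Lambda]$. Finally, $V$ is graded and, by Taylor's formula, invariant under shifts.
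\end{proof}

The next lemma is a version of a classical property of the fundamental forms of a projective variety \cite{GH}.

\begin{lemma}\label{lem:regular}
Let $V\subseteq\F[\Lambda]$ have dimension $D\ge1$ and consist of polynomials of degree at most $e$. There is a nonzero $\Gamma\in\F[\Lambda]$, of degree at most $D^2e$, such that $\low_g(V)$ is stable whenever $\Gamma(g)\ne0$.
\end{lemma}

\begin{proof}
Let $M_j(x)$ be the matrix of the map $u\mapsto(\partial^\alpha u(x))_{|\alpha|<j}$ on $V$. Call $g$ regular if, for every $j$, the rank of $M_j(g)$ equals the rank of $M_j$ over $\F(x)$. Regular points exist, as only $j\le e$ impose conditions.

Let $g$ be regular, and let $u\in V$ vanish to order exactly $j\ge1$ at $g$. By Cramer's rule, $u$ extends to a family $u_x\in V$, rational in $x$ and defined at $g$, with $u_g=u$ and $(\partial^\alpha u_x)(x)=0$ for all $|\alpha|<j$. Let $u'\in V$ be the derivative of this family with respect to the parameter $x_i$ at $g$. Differentiating the last identity gives
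\[
\partial^\alpha u'(g)+\partial^\alpha\partial_iu(g)=0\qquad(|\alpha|<j).
\]
Thus $\partial_i\low_g(u)$ is either zero or equal to $\low_g(-u')$. So $\low_g(V)$ is stable.

By Lemma~\ref{lem:stable}, $M_D$ has rank $D$ at a regular point. Regularity therefore depends only on $M_1,\dots,M_D$. Let $\Gamma$ be the product of one largest nonzero minor from each of these matrices.
\end{proof}

\begin{corollary}\label{cor:wronskian}
Let $v_1,\dots,v_D\in\F[x]$, $S\subseteq[n]$ and $a\in\F^n$. Let $M=(\partial^\alpha v_j)$, with a row for each $\alpha$ supported on $S$ with $|\alpha|<D$. Suppose that the rank of $M(a)$ equals the rank of $M$ over $\F(x)$. Then there is $J\subseteq S$ with $|J|\le D^2$ that has the following property. For every linear combination $v$ of the $v_j$ that is not identically zero on $a+U_S$, there is $\alpha$ supported on $J$ with $|\alpha|<D$ and $\partial^\alpha v(a)\ne0$.
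\end{corollary}

\begin{proof}
Let $V$ be the span of the restrictions of the $v_j$ to $a+U_S$. By Lemmas~\ref{lem:stable} and~\ref{lem:regular}, $M$ has rank $\dim V$ at some point of $a+U_S$. Hence $M(a)$ has rank at least $\dim V$, and its kernel consists exactly of the combinations that vanish on $a+U_S$. Choose at most $D$ rows that span the rows of $M(a)$, and let $J$ be the union of the supports of their indices.
\end{proof}

We will take lowest forms many times in succession. The following limits realize this process along a single curve. For $\gamma\in\F[\eps]^n$ and an integer $e\ge1$, set
\[
V[\gamma,e]=\Bigl\{R(0,x):\ R\in\F[\eps,x]\cap\operatorname{span}_{\F(\eps)}\{u(\gamma(\eps)+\eps^ex):u\in V\}\Bigr\}.
\]

\begin{lemma}\label{lem:limit}
These spaces have the following properties.
\begin{enumerate}
\item[(a)] $\dim V[\gamma,e]=\dim V$, and $V[a,1]=\low_a(V)$ for $a\in\F^n$.
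\item[(b)] Suppose that $V_1,\dots,V_b$ involve disjoint subsets of a basis $\ell_1,\dots,\ell_n$. If $V\subseteq\prod_iV_i$, then $V[\gamma,e]\subseteq\prod_iV_i[\gamma,e]$.
\item[(c)] If all elements of $V[\gamma,e]$ have degree less than $C$, then for every $g\in\F^n$,
\[
V\bigl[\gamma(\eps^C)+\eps^{Ce}g,\ Ce+1\bigr]=\low_g(V[\gamma,e]).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomials $R$ in the definition form a free $\F[\eps]$-module of rank $\dim V$. If $R(0,x)=0$, then $R/\eps$ lies in the same module. Hence the dimension is preserved. Clearly $\low_a(V)\subseteq V[a,1]$, and (a) follows.

For (b), the space $\prod_iV_i[\gamma,e]$ is contained in $(\prod_iV_i)[\gamma,e]$. By disjointness, both have dimension $\prod_i\dim V_i$, so they are equal.

For (c), let $u=R(0,x)\ne0$, and let $\mu<C$ be the degree of $\low_g(u)$. Then
\[
R(\eps^C,g+\eps x)=u(g+\eps x)+O(\eps^C)=\eps^\mu\bigl(\low_g(u)+O(\eps)\bigr).
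\]
So the right side of (c) is contained in the left side. Their dimensions agree.
\end{proof}

\section{A hitting set generator for one orbit}\label{sec:one}

In this section we prove Theorem~\ref{thm:one}. We use the rank condenser of Gabizon and Raz.

\begin{lemma}[\cite{GR}]\label{lem:gr}
Let $\Lambda\subseteq\F^m$ have dimension at most $r$. The $r\times m$ matrix $(\alpha^{ij})_{i,j}$ is injective on $\Lambda$ for all but at most $mr^2$ values of $\alpha$.
\end{lemma}

\begin{proof}
View a vector $p$ as the polynomial $\sum_jp_jz^j$. Choose a basis $p^{(1)},\dots,p^{(s)}$ of $\Lambda$ with degrees $d_1<\dots<d_s$. In $\det(p^{(j)}(\alpha^i))_{i,j\le s}$, the identity permutation is the only one that contributes to the top degree $\sum_iid_i\le mr^2$. The determinant is therefore a nonzero polynomial in $\alpha$ of degree at most $mr^2$.
\end{proof}

\subsection{The construction}

Set
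\[
D=w^2,\quad L=\lceil\log_2n\rceil,\quad T=3L,\quad C=5D,\quad r_j=D\cdot5^{2^j},\quad K=2^{64}D^3,\quad Y=K^{r_0}.
\]
Let $J$ be the least nonnegative integer with $2^J\ge L$. Then $2^J<2L$ and $r_J\ge n$. We identify a linear form with its coefficient vector, padded with zeros to length $r_J$.

A \emph{seed} is a sequence $y=(y_t)_{-2L<t\le T}$ of $5L$ elements of $[Y]$. Fix a bijection $p:[Y]\to[K]^{r_0}$. For $t\in[T]$ and $0\le j<J$, define the interval of integers
\[
I_{t,j}=(t-2^{j+1},\ t-2^j].
\]
Encode the entries of $y$ in this interval bijectively as a number $\alpha\in[Y^{2^j}]$. Let $A_{t,j}$ be the $r_j\times r_{j+1}$ matrix of Lemma~\ref{lem:gr} for this $\alpha$. Put
\[
R_t=A_{t,0}A_{t,1}\cdots A_{t,J-1},
\]
and define the direction $g_t\in\Q^n$ by requiring that
\begin{equation}\label{eq:direction}
\ell(g_t)=\langle R_t\ell,\ p(y_t)\rangle\qquad\text{for every linear form }\ell.
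\end{equation}
Note that $R_t$ depends only on entries of $y$ with index less than $t$. Starting from a point $a$, let
\[
\gamma_0=a,\quad e_0=1,\qquad
\gamma_t(\eps)=\gamma_{t-1}(\eps^C)+\eps^{Ce_{t-1}}g_t,\quad e_t=Ce_{t-1}+1.
\]
Then $\gamma_T=a+\delta_y(\eps)$, where $\delta_y$ does not depend on $a$. Number the seeds, and let $\lambda_y(u)$ be the corresponding Lagrange polynomials. The generator is
\begin{equation}\label{eq:generator}
\G(s,u,\eps)=(s,s^2,\dots,s^n)+\sum_y\lambda_y(u)\,\delta_y(\eps).
\end{equation}
There are $Y^{5L}=n^{O(w^2\log w)}$ seeds. Each $\delta_y$ has degree at most $2C^T=n^{O(\log w)}$, and its coefficients are integers with $\mathrm{poly}(n,w)$ bits. Thus the degree and the construction time are as claimed.

\subsection{The analysis}

Fix $f\ne0$ of $\cT$-rank at most $w$. Apply Lemma~\ref{lem:split} repeatedly, starting from $[n]$ and copying singletons downwards. This gives a tree of pieces with levels $0,\dots,L$, in which each node has at most five children. The root is at level $L$, and level $0$ consists of the $n$ singletons. In this section, ``node'' refers to this tree.

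Let $V_v$ be the coefficient space of $f$ on the piece at $v$, in the basis $\ell_1,\dots,\ell_n$. Then $\dim V_v\le D$, and the space at the root is spanned by $f$. By \eqref{eq:coef}, $V_v$ is contained in the product of the spaces at the children of $v$.

At the singleton $\{i\}$, Lemma~\ref{lem:regular} gives a nonzero polynomial in $\ell_i$. As $\ell_i(s,\dots,s^n)$ is nonconstant, we may fix $a=(s,\dots,s^n)$ at which none of these $n$ polynomials vanishes. Choose the seed uniformly at random. Write $V_v^t=V_v[\gamma_t,e_t]$, and say that $v$ is \emph{stable at time $t$} if $V_v^t$ is stable. The space $V_v^t$ depends only on the entries of the seed up to index $t$, and $V_v^0$ does not depend on the seed. Lemmas~\ref{lem:stable} and~\ref{lem:limit} give the following facts.
\begin{enumerate}
\item[(S1)] Every node at level $0$ is stable at time $0$.
\item[(S2)] If $v$ is stable at time $t$, then $V_v^{t'}=V_v^t$ for all $t'\ge t$. We then write $\Lambda_v$ for the space of linear forms in $V_v^t$.
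\item[(S3)] If all children $u$ of $v$ are stable at time $t-1$, then $V_v^{t-1}\subseteq\F[\sum_u\Lambda_u]$, its elements have degree less than $C$, and $V_v^t=\low_{g_t}(V_v^{t-1})$. If $v$ is also stable at time $t-1$, then $\Lambda_v\subseteq\sum_u\Lambda_u$.
\end{enumerate}

It suffices to find a seed for which the root is stable at time $T$. Its space is then one-dimensional and stable, so it consists of constants. Hence some $\F(\eps)$-multiple of $f(\gamma_T+\eps^{e_T}x)$ equals $1+O(\eps)$. Setting $x=0$ gives $f(\gamma_T)\ne0$, so \eqref{eq:generator} hits $f$.

\paragraph{Bad events.}
Let $v$ be at level $i\ge1$. Let $N_j(v)$ be its set of descendants at level $\max\{0,i-2^j\}$. When these are all stable, put $\Lambda^j(v)=\sum_{u\in N_j(v)}\Lambda_u$. This space has dimension at most $r_j$. For $t\in[T]$ we define the following events, each with an interval called its \emph{window}.
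\begin{itemize}
\item $E(v,t,j)$, for $0\le j<J$, has window $I_{t,j}$. It says that all nodes of $N_j(v)$ are stable at time $\max\{0,t-2^{j+1}\}$, and that $A_{t,j}$ is not injective on $A_{t,j+1}\cdots A_{t,J-1}\Lambda^j(v)$.
\item $E(v,t,*)$ has window $\{t\}$. It says that all children of $v$ are stable at time $t-1$, that $R_t$ is injective on $\Lambda^0(v)$, and that $v$ is not stable at time $t$.
\end{itemize}

\begin{claim}\label{clm:prob}
Fix a collection of these events whose windows are pairwise disjoint and have total length $b$. The probability that all of them occur is at most $2^{-54b}$.
\end{claim}

\begin{proof}
An event with window $I$ is determined by the entries of the seed up to $\max I$. It therefore suffices to bound its probability by $2^{-54|I|}$, conditioned on any values of the entries before $\min I$.

For $E(v,t,j)$, those entries determine the stability condition, the space $\Lambda^j(v)$, and all $A_{t,j'}$ with $j'>j$. By Lemma~\ref{lem:gr}, the conditional probability is at most
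\[
r_{j+1}r_j^2/Y^{2^j}=D^3\cdot625^{2^j}/Y^{2^j}\le2^{-54\cdot2^j}.
\]

For $E(v,t,*)$, the earlier entries determine its first two conditions, as well as $R_t$ and $V_v^{t-1}$. Suppose that those conditions hold. By (S3) and Lemma~\ref{lem:regular}, the event implies $\Gamma(g_t)=0$ for a fixed nonzero $\Gamma\in\F[\Lambda^0(v)]$ of degree at most $5D^3$. By \eqref{eq:direction} and the injectivity of $R_t$ on $\Lambda^0(v)$, $\Gamma(g_t)$ is a nonzero polynomial in $p(y_t)$. The Schwartz--Zippel lemma bounds the probability by $5D^3/K\le2^{-54}$.
\end{proof}

\paragraph{Delays.}
Put $\sigma_v=0$ for nodes at level $0$. For any other node, let $\rho_v=2+\max_u\sigma_u$, where $u$ ranges over its children. Let $\sigma_v$ be the least $t\in[\rho_v,T]$ at which $v$ is stable, or $\infty$ if there is none. Call $(v,t)$ \emph{late} if $t\le T$ and $\rho_v\le t<\sigma_v$.

\begin{claim}\label{clm:late}
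If $(v,t)$ is late, then $E(v,t,*)$ or some $E(v,t,j)$ occurs.
\end{claim}

\begin{proof}
A descendant $u$ at distance $b\ge1$ from $v$ satisfies $\sigma_u\le t-2b$. Together with (S1), this shows that the stability conditions on descendants hold in all these events. By (S3), $\Lambda^0(v)\subseteq\Lambda^j(v)$ for every $j$. So if no $E(v,t,j)$ occurs, then $R_t$ is injective on $\Lambda^0(v)$. As $v$ is not stable at time $t$, the event $E(v,t,*)$ then occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Suppose that the root is not stable at time $T$, so that its $\sigma$-value is $\infty$. Descend from the root, always to a child with the largest $\sigma$-value. This gives a path $v_L,\dots,v_0$. For $t\in[T]$, let $i(t)$ be the least $i$ with $\sigma_{v_i}>t$. The function $i:[T]\to[L]$ is nondecreasing. The pair $(v_{i(t)},t)$ is late unless $t-\sigma_{v_{i(t)-1}}\in\{0,1\}$. Hence at least $T-2L=L$ times give late pairs. For each of them, choose an event that occurs, by Claim~\ref{clm:late}.

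Go through these events in order of decreasing window length, and keep an event if its window is disjoint from all the windows kept so far. An event at time $t$ with window $I'$ satisfies $\max I'\le t\le\max I'+|I'|$. Its window meets a kept window $I$ with $|I|\ge|I'|$, and therefore
\[
\min I\le t<\max I+2|I|.
\]
So a kept window $I$ accounts for at most $3|I|$ times, and the kept windows have total length at least $L/3$.

We now count the possible collections of kept events. There are at most $2^L$ paths, $2^{T+L}$ nondecreasing functions $i$, and $2^T$ sets of kept times. The lengths of the kept windows form a sequence of positive integers with sum at most $5L$, for which there are at most $2^{5L}$ choices. One more bit per kept time distinguishes $E(v,t,*)$ from $E(v,t,0)$. In all there are at most $2^{16L}$ collections.

By Claim~\ref{clm:prob}, each collection occurs with probability at most $2^{-18L}$. The root is therefore stable at time $T$ with probability at least $1-2^{-2L}>0$.
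\end{proof}

\section{Adjoining an orbit in an unrelated basis}\label{sec:adjoin}

\subsection{A fooling set lemma}

We first isolate the geometric part of the proof of Theorem~\ref{thm:adjoin}. Let $X=X_0\times X_1\times\dots\times X_r$ be a product of finite-dimensional complex vector spaces. Let $Z_i\subseteq X_i$ be subspaces for $i\in[r]$, and put $Z=X_0\times Z_1\times\dots\times Z_r$. Write $x[i\gets u]$ for the point $x$ with its $i$th block replaced by $u$. For a polynomial map $h:X\to\C^r$ and a tuple of \emph{contexts} $c=(c_1,\dots,c_s)\in X^s$, define
\[
H_i^c(u)=\bigl(h(c_1[i\gets u]),\dots,h(c_s[i\gets u])\bigr),\qquad u\in X_i.
\]
The rank of a map at a point is the rank of its differential there. For $H_i^c$ the differential is taken with respect to $u$ only.

\begin{lemma}\label{lem:fool}
Let $f,h:X\to\C^r$ and $\Phi_i:X_i\to\C^p$ be polynomial maps, and let $P=\langle f,h\rangle=\sum_jf_jh_j$. Assume the following for every $i\in[r]$.
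\begin{enumerate}
\item[(H1)] If $\Phi_i(u)=\Phi_i(u')$, then $f(x[i\gets u])=f(x[i\gets u'])$ for all $x$.
\item[(H2)] The largest rank of $\Phi_i$ on $X_i$ is also attained by $\Phi_i|_{Z_i}$.
\item[(H3)] For each $s\le rp+1$, the largest rank of $H_i^c$, over all $c\in X^s$ and all points of $X_i$, is also attained by $H_i^c|_{Z_i}$ for some $c\in Z^s$.
\item[(H4)] $P(x)=0$ whenever $x_i\in Z_i$.
\end{enumerate}
Then $P=0$.
\end{lemma}

\begin{proof}
We use the constant rank theorem in the following form. Suppose that a holomorphic map attains its largest rank at a point, and choose components whose differentials there form a basis for the span of all its differentials. Then, near that point, the whole map is a function of the chosen components.

\medskip\noindent\textbf{Step 1: choosing the contexts.}
For Zariski-generic $c\in Z^s$ and at a generic point of $Z_i$, let
\[
\delta_i(s)=\rank\,(H_i^c,\Phi_i)|_{Z_i}-\rank H_i^c|_{Z_i}.
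\]
This is the dimension of the image under $d\Phi_i$ of the kernel of $d(H_i^c|_{Z_i})$. It lies between $0$ and $p$ and is nonincreasing in $s$. Hence there is $0\le s\le rp$ with $\delta_i(s)=\delta_i(s+1)$ for all $i\in[r]$.

Fix a generic pair $c\in Z^s$, $b\in Z$. Write $H_i=H_i^c$ and $E_i(u,x)=h(x[i\gets u])$. The map $E_i(\cdot,b)$ does not depend on $b_i$. So $b_i$ is a generic point of $Z_i$ both for the contexts $c$ and for the contexts $(c,b)$. By (H2) and (H3), the restrictions to $Z_i$ of $\Phi_i$, of $H_i$ and of $(H_i,E_i(\cdot,b))$ attain at $b_i$ the largest ranks mentioned in those hypotheses.

\medskip\noindent\textbf{Step 2: an exchange property.}
Let $z\in Z_i$ and $u\in X_i$ be close to $b_i$, with $H_i(z)=H_i(u)$, and let $x\in X$ be close to $b$. We claim that there is $\tilde z\in Z_i$ with
\begin{equation}\label{eq:exchange}
\Phi_i(\tilde z)=\Phi_i(z),\qquad h(x[i\gets\tilde z])=h(x[i\gets u]),
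\end{equation}
and that $\tilde z$ can be chosen to tend to $b_i$ as $(z,u,x)$ tends to $(b_i,b_i,b)$.

Consider differentials along $Z_i$ at $b_i$. Choose a tuple $A$ of components of $H_i$ that gives a basis for the differentials of $H_i$. Extend $A$ by a tuple $B$ of components of $\Phi_i$ to a basis for $(H_i,\Phi_i)$. Separately, extend $A$ by a tuple $C$ of components of $E_i$ to a basis for $(H_i,E_i(\cdot,b))$. The equality $\delta_i(s)=\delta_i(s+1)$ says that $(H_i,E_i(\cdot,b),\Phi_i)|_{Z_i}$ has rank $|A|+|B|+|C|$. Thus $(A,B,C(\cdot,b))$ is a submersion on $Z_i$ at $b_i$. The implicit function theorem, with $x$ as a parameter, gives $\tilde z\in Z_i$ depending continuously on $(z,u,x)$ and equal to $b_i$ at $(b_i,b_i,b)$, such that
\[
A(\tilde z)=A(z),\qquad B(\tilde z)=B(z),\qquad C(\tilde z,x)=C(u,x).
\]
Near $b_i$ in $Z_i$, the map $\Phi_i$ is a function of $(A,B)$. This gives the first equality in \eqref{eq:exchange}. By (H3), the map $(u,x)\mapsto(H_i(u),E_i(u,x),x)$ on $X_i\times X$ attains its largest rank, $|A|+|C|+\dim X$, at $(b_i,b)$. So $E_i$ is locally a function of $(A,C,x)$. Since $A(\tilde z)=A(z)=A(u)$, the second equality follows.

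\medskip\noindent\textbf{Step 3: two retractions.}
Let $\Psi$ be either $\Phi_i$ or $H_i$. Choose components of $\Psi$ that give a basis for its differentials along $Z_i$ at $b_i$. They also give a basis along $X_i$, and so they determine $\Psi$ near $b_i$ in $X_i$. Complete them by linear functions to local coordinates on $Z_i$. Send each $u\in X_i$ near $b_i$ to the point of $Z_i$ at which these functions take the same values as at $u$. This defines local holomorphic retractions $\pi_i,\pi_i':X_i\to Z_i$ with
\[
\Phi_i\circ\pi_i=\Phi_i,\qquad H_i\circ\pi_i'=H_i.
\]
Both are submersions. Hence $N_i=\{(x_i,x_i'):\pi_i(x_i)=\pi_i'(x_i')\}$ is a complex manifold near $(b_i,b_i)$, and both its projections to $X_i$ are open. Shrink $N_i$ to a connected neighborhood of that point.

\medskip\noindent\textbf{Step 4: the fooling set.}
Suppose that $P\ne0$. Given a point of $X_0\times N_1\times\dots\times N_r$, put
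\[
x^{(j)}=(x_0,x_1',\dots,x_j',x_{j+1},\dots,x_r),\qquad 0\le j\le r.
\]
By openness, each $P(x^{(j)})$ is a nonzero holomorphic function on this connected manifold. We can therefore choose a point at which all $r+1$ of them are nonzero, with every $x^{(j)}$ as close to $b$ as we wish. Put $z_i=\pi_i(x_i)=\pi_i'(x_i')$. Then $\Phi_i(z_i)=\Phi_i(x_i)$ and $H_i(z_i)=H_i(x_i')$.

Let $j<j'$. Start at $x^{(j')}$. For $i=j+1,\dots,j'$ in turn, apply Step 2 with $z=z_i$, $u=x_i'$ and $x$ the current point, and replace the $i$th block by $\tilde z$. Call the final point $\tilde x$. No replacement changes the value of $h$, so $h(\tilde x)=h(x^{(j')})$. Each new block has the same $\Phi_i$-value as $x_i$, so $f(\tilde x)=f(x^{(j)})$ by (H1). Finally, $P(\tilde x)=0$ by (H4). Thus
\[
\langle f(x^{(j)}),h(x^{(j')})\rangle=0\qquad\text{for all }j<j'.
\]
The $(r+1)\times(r+1)$ matrix of these inner products is triangular with nonzero diagonal. But $f$ and $h$ take values in $\C^r$, so its rank is at most $r$, a contradiction.
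\end{proof}

\subsection{Proof of Theorem~\ref{thm:adjoin}}

Let $P=\sum_jf_jh_j\ne0$. We use the following constants, which depend only on $r$ and $w$:
\begin{gather*}
p=rw^2,\qquad N=r(rp+1),\qquad D=(rN+1)^r,\qquad q=1+rp+N(N+D^2),\\
\kappa=3qr^2,\qquad D_1=r^2w^\kappa,\qquad m_1=\kappa+rD_1^\kappa,\\
m=(m_1+1)^2+p!\,(2w)^p+N^2+rND2^D.
\end{gather*}

Let $\F_0\subseteq\F$ be the field generated by the coefficients of the $f_j$, the $h_j$, the basis of $\cT$, and $\G$. It is finitely generated over $\Q$, so we may regard it as a subfield of $\C$. Let $\G'=\G+\SV_{m_1}$. Let $a\in\C^n$ be the value of $\G'$ at a tuple that is algebraically independent over $\F_0$. A polynomial over $\F_0$ is hit by $\G'$ if and only if it is nonzero at $a$. Consequently, a nonzero polynomial over $\F_0$ does not vanish at $a$ in either of the following cases.
\begin{enumerate}
\item[(G1)] It has tree rank at most $m$, or it lies in $\cD_m(h)$.
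\item[(G2)] It lies in $\F_0[P_1,\dots,P_{m_1}]$, where each $P_i$ is a linear form or a directional derivative of order at most $m_1$ of some $h_j$, defined over $\F_0$.
\end{enumerate}
Property (G1) holds because $\G'$ specializes to $\G$. Property (G2) follows from Lemma~\ref{lem:sv}(b), since the Jacobian minors of the $P_i$ lie in $\cD_m(h)$.

We will show that $P$ vanishes at $a$ to order less than $D_1$. Lemma~\ref{lem:sv}(a) then shows that $\G'+\SV_{D_1}$ hits $P$, and so does $\G+\SV_m$, as $m\ge m_1+D_1$. The order of vanishing and the properties (G1), (G2) are invariant under linear changes of coordinates over $\F_0$. We may therefore assume that the basis of $\cT$ is $x_1,\dots,x_n$.

Let $I\subseteq[n]$ be minimal under inclusion such that $P$ is not identically zero on $a+U_I$.

\begin{claim}\label{clm:support}
$|I|<\kappa$.
\end{claim}

\begin{proof}
Suppose not. By Lemma~\ref{lem:clusters} there are disjoint pieces $S_1,\dots,S_r$ such that each $B_i=I\cap S_i$ has at least $q$ elements. Let $B_0=I\setminus\bigcup_iS_i$ and $X_i=U_{B_i}$. We apply Lemma~\ref{lem:fool} to $f(a+\cdot)$ and $h(a+\cdot)$. To define the subspaces $Z_i$, we will \emph{mark} fewer than $q$ coordinates in total, and let $Z_i$ be spanned by the marked coordinates in $B_i$. Every $B_i$ with $i\ge1$ then has an unmarked coordinate, so (H4) follows from the minimality of $I$.

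\emph{Hypotheses (H1) and (H2).} Fix $i\in[r]$. Choose $p$ polynomials that span $\sum_j\coef_{S_i}(f_j)$, each obtained from some $f_j$ by assigning elements of $\F_0$ to the variables outside $S_i$. Let $\Phi_i(u)$ be the tuple of their values at $a+u$. The other blocks do not meet $S_i$, so (H1) holds.

Take a largest nonzero minor of the Jacobian of these polynomials with respect to the variables in $B_i$. By Observation~\ref{obs:closure}, its tree rank is at most $p!(2w)^p$. It is therefore nonzero at $a$, by (G1). Mark its columns, of which there are at most $p$. This gives (H2).

\emph{Hypothesis (H3).} Fix $i\in[r]$ and $1\le s\le rp+1$. Consider the Jacobian of
\[
x\longmapsto\bigl(h(x+c_1),\dots,h(x+c_s)\bigr)
\]
with respect to the variables in $B_i$, where $c_1,\dots,c_s$ are indeterminate vectors supported on $I\setminus B_i$. Let $\Delta(x;c)$ be a largest nonzero minor. Its size is at most $N$, and it bounds every rank that occurs in (H3). Mark its columns. For a suitable rational value of $c$, the polynomial $\Delta(x;c)$ is a nonzero member of $\cD_m(h)$. By (G1), $\Delta(a;c)$ is a nonzero polynomial in $c$.

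It remains to restrict the $c_l$ to a few coordinates. Let $v_1,\dots,v_D$ list, with repetitions if needed, all products of at most $r$ of the derivatives $\partial h_j/\partial x_\lambda$, where $\lambda$ is a column of $\Delta$. Let $V$ be the span of the functions $u\mapsto v_j(a+u)$ on $U_{I\setminus B_i}$. Expanding the determinant shows that $\Delta(a;c)\in V^{\otimes s}$, with one tensor factor for each $c_l$.

Apply Corollary~\ref{cor:wronskian} over $\C$ to the $v_j$, with $S=I\setminus B_i$. A minor of the matrix $M$ there has degree at most $rD$ in at most $rND2^D$ derivatives of the $h_j$, each of order at most $D$. It thus lies in $\cD_m(h)$, and the hypothesis of the corollary holds by (G1). We obtain $J\subseteq I\setminus B_i$ with $|J|\le D^2$ such that restriction to $U_J$ is injective on $V$. A tensor product of injective maps is injective, so $\Delta(a;c)\ne0$ for some $c\in(U_J)^s$. Mark the coordinates in $J$. This gives (H3) for $i$ and $s$.

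There are $N$ pairs $(i,s)$, so we have marked at most $rp+N(N+D^2)<q$ coordinates. Lemma~\ref{lem:fool} now says that $P$ vanishes on $a+U_I$, contrary to the choice of $I$.
\end{proof}

By Claim~\ref{clm:support} and \eqref{eq:coef}, the space $\sum_j\coef_I(f_j)$ has a basis of at most $rw^\kappa$ polynomials $u_\nu\in\F_0[x_I]$. On $a+U_I$, the polynomial $P$ agrees with a complex linear combination of the products $u_\nu h_j$. There are at most $D_1$ such products, and we pad the list with zeros to length $D_1$.

Apply Corollary~\ref{cor:wronskian} to this list, with $S=I$. The minors of $M$ are polynomials in the $x_i$ with $i\in I$ and in the $\partial^\alpha h_j$ with $\alpha$ supported on $I$ and $|\alpha|<D_1$. There are at most $m_1$ of these, so the hypothesis of the corollary holds by (G2). As $P$ is not identically zero on $a+U_I$, we conclude that $\partial^\alpha P(a)\ne0$ for some $|\alpha|<D_1$. This proves Theorem~\ref{thm:adjoin}.\qed

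\section{Hitting and interpolating sets for combinations of orbits}\label{sec:main}

Let $\cC(k,w)$ be the class of polynomials
\[
\sum_{j=1}^w\prod_{i=1}^kf_{i,j}
\]
for which there are decompositions $\cT_1,\dots,\cT_k$ such that every $f_{i,j}$ has $\cT_i$-rank at most $w$.

\begin{lemma}\label{lem:products}
For all $k,w$ there are computable $w'$ and $m'$ with the following property. If $\G$ is a generator for tree rank at most $w'$, then $\G+\SV_{m'}$ is a generator for $\cC(k,w)$.
\end{lemma}

\begin{proof}
We use induction on $k$. Members of $\cC(1,w)$ have tree rank at most $w^2$. For $k\ge2$, write a nonzero member of $\cC(k,w)$ as $\sum_jf_{k,j}h_j$, where $h_j=\prod_{i<k}f_{i,j}$. Let $m=m(w,w)$ be given by Theorem~\ref{thm:adjoin}.

Expand a member of $\cD_m(h)$ using the product rule. The result is a sum of boundedly many terms. Each term is a constant times a product of boundedly many shifted derivatives, of bounded order, of the $f_{i,j}$ with $i<k$. Group the factors of each term by $i$. Observation~\ref{obs:closure} shows that $\cD_m(h)\subseteq\cC(k-1,w_1)$ for some $w_1\ge m$ that is computable from $k$ and $w$. This class also contains every polynomial of tree rank at most $m$.

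By induction, $\cC(k-1,w_1)$ has a generator of the required form. By Theorem~\ref{thm:adjoin}, adding $\SV_m$ to it gives a generator for $\cC(k,w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_1,\dots,f_k$ have tree rank at most $w$. By Observation~\ref{obs:closure}, every minor of their Jacobian lies in $\cC(k,\max\{k!,2w\})$. Theorem~\ref{thm:one} and Lemma~\ref{lem:products} give a generator $\G$ for this class, with $O_{k,w}(1)$ variables and with degree and construction time $n^{O_{k,w}(1)}$. By Lemma~\ref{lem:sv}(b), $\G+\SV_k$ hits every nonzero $F(f_1,\dots,f_k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sets}]
Composing a nonzero member of degree at most $d$ with the generator gives a nonzero polynomial of degree at most $dn^c$ in at most $c$ variables. So the image under the generator of the grid with entries in $\{0,\dots,dn^c\}$ is a hitting set. The difference of two members of $\cO(k,w)$ lies in $\cO(2k,w)$. A hitting set for the latter class is therefore an interpolating set for the former. The last assertion follows from Observation~\ref{obs:examples}.
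\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:formulas}]
These formulas have degree at most $s$. In the first class, each part receives at most $k-1$ inputs from other parts, and its output is multilinear in them. It is thus determined, by interpolation, by the at most $2^{k-1}$ polynomials obtained by assigning $0$ and $1$ to those inputs. Each of these is in the orbit of an ROF. Hence the formula computes a member of $\cO(k2^{k-1},2)$, and Corollary~\ref{cor:sets} applies.

For the second class, put $\mu=\lceil s/k\rceil$, and count only nonconstant leaves. While more than $\mu$ leaves remain, descend from the root, always to a child with the most remaining leaves, until reaching a subtree with at most $\mu$ of them. It has more than $\mu/2$ leaves. Cut it off. This produces at most $2k$ parts, each with independent leaves, so the first case applies.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:exhaust}]
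Write the formula as $g(\ell_1,\dots,\ell_s)$, where $g$ is an ROF, and let $y_1,\dots,y_s$ be new variables. The polynomial $g(\ell_1+\lambda y_1,\dots,\ell_s+\lambda y_s)$ has degree at most $s$ in $\lambda$, and it lies in the orbit of $g$ for every $\lambda\ne0$. Its value at $\lambda=0$ is a linear combination of its values at $\lambda=1,\dots,s+1$. A scalar multiple of an ROF is again an ROF.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGKS} M. Agrawal, R. Gurjar, A. Korwar and N. Saxena. Hitting-sets for ROABP and sum of set-multilinear circuits. \emph{SIAM J. Comput.} 44, 2015.

\bibitem{ASSS} M. Agrawal, C. Saha, R. Saptharishi and N. Saxena. Jacobian hits circuits: hitting sets, lower bounds for depth-$D$ occur-$k$ formulas and depth-3 transcendence degree-$k$ circuits. \emph{SIAM J. Comput.} 45, 2016.

\bibitem{ASS} M. Agrawal, C. Saha and N. Saxena. Quasi-polynomial hitting-set for set-depth-$\Delta$ formulas. \emph{STOC}, 2013.

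\bibitem{ADGS} A. Aravind, A. Dewan, N. Gupta and C. Saha. On the hardness of the Nisan--Wigderson polynomial and of Andreev's problem. arXiv:2612.31954, 2026.

\bibitem{BMS} M. Beecken, J. Mittmann and N. Saxena. Algebraic independence and blackbox identity testing. \emph{Inform. and Comput.} 222, 2013.

\bibitem{BC} M. Ben-Or and R. Cleve. Computing algebraic formulas using a constant number of registers. \emph{SIAM J. Comput.} 21, 1992.

\bibitem{BLM} S. Bhardwaj, F. Lakhani, P. Mukhopadhyay, R. Saptharishi, P. Shastri and A. K. Sinhababu. Hitting sets from derivations: Waring rank and noncommutative ABPs. arXiv:2609.34436, 2026.

\bibitem{BG} V. Bhargava and S. Ghosh. Improved hitting set for orbit of ROABPs. \emph{RANDOM}, 2021.

\bibitem{BIZ} K. Bringmann, C. Ikenmeyer and J. Zuiddam. On algebraic branching programs of small width. \emph{J. ACM} 65, 2018.

\bibitem{FGS} M. A. Forbes, S. Ghosh and N. Saxena. Towards blackbox identity testing of log-variate circuits. \emph{ICALP}, 2018.

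\bibitem{GR} A. Gabizon and R. Raz. Deterministic extractors for affine sources over large fields. \emph{Combinatorica} 28, 2008.

\bibitem{GH} P. Griffiths and J. Harris. Algebraic geometry and local differential geometry. \emph{Ann. Sci. \'Ecole Norm. Sup.} 12, 1979.

\bibitem{GKS} R. Gurjar, A. Korwar and N. Saxena. Identity testing for constant-width, and any-order, read-once oblivious arithmetic branching programs. \emph{Theory of Computing} 13, 2017.

\bibitem{GKST} R. Gurjar, A. Korwar, N. Saxena and T. Thierauf. Deterministic identity testing for sum of read-once oblivious arithmetic branching programs. \emph{Comput. Complexity} 26, 2017.

\bibitem{HK} W. Hackbusch and S. K\"uhn. A new scheme for the tensor representation. \emph{J. Fourier Anal. Appl.} 15, 2009.

\bibitem{HS} J. Heintz and C.-P. Schnorr. Testing polynomials which are easy to compute. \emph{STOC}, 1980.

\bibitem{KI} V. Kabanets and R. Impagliazzo. Derandomizing polynomial identity tests means proving circuit lower bounds. \emph{Comput. Complexity} 13, 2004.

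\bibitem{KST} N. Kaplan, A. Shpilka and Y. Tal. PIT and reconstruction for sums of powers. arXiv:2611.07106, 2026.

\bibitem{MS} D. Medini and A. Shpilka. Hitting sets and reconstruction for dense orbits in $\VPe$ and $\Sigma\Pi\Sigma$ circuits. \emph{CCC}, 2021. arXiv:2102.05632.

\bibitem{MV} D. Minahan and I. Volkovich. Complete derandomization of identity testing and reconstruction of read-once formulas. \emph{ACM Trans. Comput. Theory} 10, 2018.

\bibitem{Ranade} A. G. Ranade. How to emulate shared memory. \emph{J. Comput. System Sci.} 42, 1991.

\bibitem{ST} C. Saha and B. Thankey. Hitting sets for orbits of circuit classes and polynomial families. \emph{RANDOM}, 2021.

\bibitem{SV} A. Shpilka and I. Volkovich. Read-once polynomial identity testing. \emph{Comput. Complexity} 24, 2015.

\end{thebibliography}
\end{document}
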